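\documentclass[a4paper,11pt]{article}

\usepackage[OT2,T1]{fontenc}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}

\DeclareSymbolFont{cyrletters}{OT2}{wncyr}{m}{n}
\DeclareMathSymbol{\Sha}{\mathalpha}{cyrletters}{"58}

\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{cor}[theo]{Corollary}
\newtheorem{lem}[theo]{Lemma}
\newtheorem{thm}{Theorem}
\renewcommand{\thethm}{\Alph{thm}}
\theoremstyle{definition}
\newtheorem{rem}[theo]{Remark}

\newcommand{\Z}{\mathbf{Z}}
\newcommand{\Q}{\mathbf{Q}}
\newcommand{\Gm}{\mathbf{G}_m}
\newcommand{\Ov}{\mathcal{O}_v}
\newcommand{\nr}{\mathrm{nr}}
\newcommand{\tors}{\mathrm{tors}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\sM}{\mathscr{M}}
\newcommand{\sL}{\mathscr{L}}
\newcommand{\hC}{\widehat{C}}
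\newcommand{\hM}{\widehat{M}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Cone}{Cone}
\DeclareMathOperator{\Br}{Br}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\inv}{inv}

\title{A short proof of the duality theorems for complexes of tori}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We give a short proof of Demarche's global duality theorems and Poitou--Tate sequences for two-term complexes of tori, and for groups of multiplicative type, over a number field. The inputs are class field theory and the duality theorems for finite Galois modules. The main point is that a certain cup-product map has uniquely divisible kernel and cokernel. No hypothesis on the differential of the complex is needed, and the duality of Tate--Shafarevich groups is obtained for complexes of any length.
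\end{abstract}

\section{Introduction}

Arithmetic duality for a finite Galois module over a number field $k$ has three parts: Tate's duality at each place, the duality of Tate--Shafarevich groups, and the nine-term sequence of Poitou and Tate (see \cite{Mil}, I.2.3 and I.4.10). All three have analogues for tori, and for $1$-motives by the work of Harari and Szamuely \cite{HSz}.

Complexes of two tori arise in the Galois cohomology of reductive groups. Borovoi (\cite{Bor}, chapter 4) and Kottwitz and Shelstad (\cite{KS}, appendix C) studied them by means of id\`ele classes. Demarche \cite{Dem} proved global duality theorems for these complexes, and obtained Poitou--Tate sequences when the differential has finite kernel or is surjective. His proof starts from Artin--Verdier duality on the open subschemes of $\operatorname{Spec}\mathcal{O}_k$. It passes to the limit over these subschemes and over the coefficients $\Z/n$, and then treats the lines of the sequences one at a time, with a study of $\varprojlim^1$ and of completions.

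Demarche and Harari \cite{DH} later treated all two-term complexes over a global function field by a similar method, and explained how to adapt their arguments to number fields (\cite{DH}, Remark 5.13). Rosengarten \cite{Ros} handles all affine commutative groups of finite type, by d\'evissage.

Here we derive the three main theorems of \cite{Dem} from a single statement, whose proof uses only class field theory and duality for finite modules.

We first fix notation. For an abelian group $B$, write $B[n]$ and $B/n$ for the kernel and cokernel of multiplication by $n$, and put $B_\wedge=\varprojlim_n B/n$. For discrete $B$, put $B^D=\Hom(B,\Q/\Z)$, with the compact-open topology. For a topological group $B$, let $B^\wedge$ be the completion with respect to the open subgroups of finite index.

If $A$ is a complex over $k$, then $H^i(k,A)$ is its Galois hypercohomology, with the discrete topology. The group $P^i(k,A)$ is the restricted product of the $H^i(k_v,A)$ with respect to the unramified subgroups, where Tate's modified groups are used at the archimedean places. We put
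\[
\Sha^i(A)=\Ker\bigl(H^i(k,A)\to P^i(k,A)\bigr),\qquad
\Sha^i_\wedge(A)=\Ker\bigl(H^i(k,A)_\wedge\to P^i(k,A)_\wedge\bigr).
\]
The dual of a complex of tori $C=[T_1\xrightarrow{\rho}T_2]$ in degrees $-1,0$ is the complex of character modules $\hC=[\widehat{T_2}\to\widehat{T_1}]$, also in degrees $-1,0$.

\begin{thm}\label{A}
Let $C=[T_1\xrightarrow{\rho}T_2]$ be a complex of $k$-tori. For every $i$ there is a canonical perfect pairing of finite groups, functorial in $C$,
\[
\Sha^i(C)\times\Sha^{2-i}(\hC)\to\Q/\Z .
\]
The natural maps $\Sha^0(C)\to\Sha^0_\wedge(C)$ and $\Sha^0(\hC)\to\Sha^0_\wedge(\hC)$ are isomorphisms.
\end{thm}

\begin{thm}\label{B}
For every such $C$ there are exact sequences of topological groups, functorial in $C$,
\begin{equation}\tag{I}\label{I}
\begin{array}{rlclcll}
0\to& H^{-1}(k,C)^\wedge&\to&P^{-1}(k,C)^\wedge&\to&H^2(k,\hC)^D\\[2pt]
\to& H^{0}(k,C)^\wedge&\to&P^{0}(k,C)^\wedge&\to&H^1(k,\hC)^D\\[2pt]
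\to& H^{1}(k,C)&\to&P^{1}(k,C)&\to&H^0(k,\hC)^D\\[2pt]
\to& H^{2}(k,C)&\to&P^{2}(k,C)&\to&H^{-1}(k,\hC)^D&\to0
\end{array}
\end{equation}
and
\begin{equation}\tag{II}\label{II}
\begin{array}{rlclcll}
0\to& H^{-1}(k,\hC)^\wedge&\to&P^{-1}(k,\hC)^\wedge&\to&H^2(k,C)^D\\[2pt]
\to& H^{0}(k,\hC)^\wedge&\to&P^{0}(k,\hC)^\wedge&\to&H^1(k,C)^D\\[2pt]
\to& H^{1}(k,\hC)&\to&P^{1}(k,\hC)_\tors&\to&(H^0(k,C)^D)_\tors\\[2pt]
\to& H^{2}(k,\hC)&\to&P^{2}(k,\hC)_\tors&\to&(H^{-1}(k,C)^D)_\tors&\to0 .
\end{array}
\end{equation}
If $\Ker\rho$ is finite, one may omit the completions in the first line of \eqref{I} and in the second line of \eqref{II}, and the subscripts ``$\tors$'' in the last line of \eqref{II}.
\end{thm}

\begin{thm}\label{C}
Let $M$ be a $k$-group of multiplicative type with character module $\hM$. There are exact sequences of topological groups, functorial in $M$,
\[
\begin{array}{rlclcll}
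0\to& H^{0}(k,M)^\wedge&\to&P^{0}(k,M)^\wedge&\to&H^2(k,\hM)^D\\[2pt]
\to& H^{1}(k,M)&\to&P^{1}(k,M)&\to&H^1(k,\hM)^D\\[2pt]
\to& H^{2}(k,M)&\to&P^{2}(k,M)&\to&H^{0}(k,\hM)^D&\to0
\end{array}
\]
and
\[
\begin{array}{rlclcll}
0\to& H^{0}(k,\hM)^\wedge&\to&P^{0}(k,\hM)^\wedge&\to&H^2(k,M)^D\\[2pt]
\to& H^{1}(k,\hM)&\to&P^{1}(k,\hM)&\to&H^1(k,M)^D\\[2pt]
\to& H^{2}(k,\hM)&\to&P^{2}(k,\hM)_\tors&\to&(H^{0}(k,M)^D)_\tors&\to0 .
\end{array}
\]
\end{thm}

\begin{rem}
Theorem \ref{A} contains all the dualities of the first theorem in the introduction of \cite{Dem}. Theorem \ref{B} for finite $\Ker\rho$ is Theorem 6.1 of \cite{Dem}, and Theorem \ref{C} is its Theorem 6.3. In view of \cite{DH}, we do not claim the removal of the hypotheses on $\rho$ as new. Our contribution is the proof.
\end{rem}

The idea is as follows. The cone of the map from global to adelic cochains gives a long exact sequence $H^i\to P^i\to K^i\to H^{i+1}$. Cup product maps $K^i$ to the dual of a global cohomology group. This map need not be bijective, but \emph{its kernel and cokernel are uniquely divisible} (Theorem \ref{key}). It is therefore bijective modulo $n$, which gives the duality of Tate--Shafarevich groups. It is also bijective on torsion, which gives the lines without completions. The lines with completions are Pontryagin duals of torsion lines, so we never have to complete an exact sequence. The same theorem supplies local and unramified duality.

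Several ingredients are borrowed. The cone is a variant of the id\`ele class complex of \cite{Bor} and \cite{KS}, which is compared with the Poitou--Tate sequence in \cite{Dem}, 6.1.2. We build it from cochains as in \cite{Nek}, chapter 5. Reduction to finite coefficients is the starting point of \cite{HSz} and \cite{Dem}, and dimension shifting with induced modules goes back to Tate (see \cite{Mil}, I.1.8). Lemma \ref{isog} is in the spirit of Ono \cite{Ono}. Dualizing one Poitou--Tate sequence to obtain parts of the other is also done in \cite{Dem}, \cite{DH} and \cite{Ros}.

Section \ref{prelim} constructs the cup-product map, and section \ref{modn} proves the main statement about it. The local consequences are in section \ref{local}, the duality of Tate--Shafarevich groups is in section \ref{global}, and the exact sequences are in section \ref{PT}.

\section{Preliminaries on complexes}\label{prelim}

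Let $\sM$ be the category of $k$-groups of multiplicative type (of finite type), and $\sL$ that of Galois modules which are finitely generated over $\Z$. Both are abelian and contain the finite modules. Cartier duality $G\mapsto G'$ is exact and exchanges them.

A \emph{complex} will mean a bounded complex $A$ in $\sM$ or in $\sL$. We write $h^d(A)$ for its cohomology objects and $A'=\underline{\Hom}(A,\Gm)$ for its dual. Thus $h^d(A')=h^{-d}(A)'$. In the notation of the introduction, $\hM=M'$ and $\hC=C'[1]$.

\paragraph{Cochains.}
A finite place $v$, of residue characteristic $p$, is \emph{good} for $X\in\sL$ and for $X'$ if $X$ is unramified at $v$ and has no $p$-torsion. It is good for a complex if it is good for each term. Almost all places are good.

Let $\Ov^\nr$ be the ring of integers of the maximal unramified extension $k_v^\nr$ of $k_v$. At a good place we have $X(\Ov^\nr)=X$ and $X'(\Ov^\nr)=\Hom(X,\Ov^{\nr\times})$. These functors preserve short exact sequences of objects for which $v$ is good, since $\Ov^{\nr\times}$ is divisible by all integers prime to $p$.

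Throughout, $R$ denotes $k$, or $k_v$ for any place $v$, or $\Ov$ for a good place $v$. Let $\Gamma_R$ be the absolute Galois group in the first two cases, and $\Gal(k_v^\nr/k_v)$ in the third. Let $\cH(R,A)$ be the total complex of standard continuous cochains of $\Gamma_R$ with values in $A(\bar k)$, $A(\bar k_v)$ or $A(\Ov^\nr)$ respectively.

For archimedean $v$ we use instead the complete standard complex. It contains the ordinary one, and carries a cup product extending the ordinary one (\cite{CF}, IV, \S7).

Inflation makes $\cH(\Ov,A)$ a subcomplex of $\cH(k_v,A)$. Fix embeddings $\bar k\to\bar k_v$. A global cochain comes from a finite extension of $k$ and takes finitely many values, so it restricts into $\cH(\Ov,A)$ for almost all $v$. We can therefore define complexes $\cP$ and $\cK$ by the following table, in which the product is restricted with respect to the $\cH(\Ov,A)$.
\[
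\renewcommand{\arraystretch}{1.3}
\begin{array}{c|c|c}
R&\cP(R,A)&\cK(R,A)\\ \hline
k_v&\cH(k_v,A)&\cH(k_v,A)\\
\Ov&\cH(k_v,A)&\Cone\bigl(\cH(\Ov,A)\to\cP(\Ov,A)\bigr)\\
k&\prod'_v\cH(k_v,A)&\Cone\bigl(\cH(k,A)\to\cP(k,A)\bigr)
\end{array}
\]
The functors $\cH$, $\cP$, $\cK$ are exact in $A$. Their cohomology groups are denoted by $H^i(R,A)$, $P^i(R,A)$, $K^i(R,A)$. In all three cases there is a natural map $P^i(R,A)\to K^i(R,A)$. The next lemma shows that the notation $P^i(k,A)$ agrees with that of the introduction.

\begin{lem}
For almost all $v$, the maps $H^i(\Ov,A)\to H^i(k_v,A)$ are injective. Hence $P^i(k,A)$ is the restricted product of the $H^i(k_v,A)$ with respect to the $H^i(\Ov,A)$.
\end{lem}

\begin{proof}
If $A$ is in $\sL$, use a section of $\Gamma_{k_v}\to\Gamma_{\Ov}\cong\widehat{\Z}$.

If $A$ is in $\sM$, we may assume that its terms are tori. Indeed, truncating a free resolution of $A'$ over the group ring of a finite Galois group gives a quasi-isomorphic bounded complex of lattices. The equivariant splitting $k_v^{\nr\times}=\Ov^{\nr\times}\times\pi^{\Z}$, with $\pi$ a uniformizer of $k_v$, makes $A(\Ov^\nr)$ a direct summand of $A(k_v^\nr)$. The $\Gamma_{\Ov}$-hypercohomology of $A(k_v^\nr)$ is $H^i(k_v,A)$, because $H^q(k_v^\nr,\Gm)=0$ for $q>0$ (\cite{Ser}, X, \S7).

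The last assertion holds because cohomology commutes with products and filtered unions.
\end{proof}

\paragraph{Class field theory.}
We use the following facts, in which $G$ is $\Gm$ or $\Z$. See \cite{CF}, VI and VII, and, for the degrees $\geq3$ over $k$, \cite{Mil}, I.4.17 and I.4.21.
\begin{itemize}
\item[(C1)] The group $H^j(R,G)$ is killed by $2$ for $j\ne0,2$, and $H^0(R,G)_\tors$ is finite. Moreover $H^3(R,\Gm)=0$, and $H^j(\Ov,\Gm)=0$ for $j>0$.
\item[(C2)] The local invariants $\inv_v:\Br k_v\hookrightarrow\Q/\Z$ give an exact sequence
\[
0\to\Br k\to\textstyle\bigoplus_v\Br k_v\to\Q/\Z\to0 .
\]
A character of $\Gamma_k$ which is trivial at every place is trivial. Thus $\Sha^2(G)=0$.
\item[(C3)] For every $m\geq1$, the local cup products define a surjection
\[
P^0(R,G)\to(H^2(R,G')[m])^D .
\]
For $G=\Gm$ this is the reciprocity map onto $\Gamma_R^{\mathrm{ab}}/m$. For $G=\Z$ it expresses the fact that the local invariants detect the elements of $(\Br R)[m]$.
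\end{itemize}

\paragraph{The pairing.}
By (C1) and (C2), the local invariants induce a homomorphism $K^2(R,\Gm)\to\Q/\Z$. View it as a function on the $2$-cocycles of $\cK(R,\Gm)$ and extend it additively to all $2$-cochains, which is possible since $\Q/\Z$ is divisible. This gives a chain map $\cK(R,\Gm)\to\Q/\Z[-2]$, which we fix.

Cup product on the right gives a chain map $\cK(R,A)\otimes\cH(R,A')\to\cK(R,\Gm)$. On a cone, with differential $d(a,c)=(-da,a+dc)$, the formula is $(a,c)\cup b=(a\cup b,c\cup b)$. We obtain a chain map, natural in $A$,
\[
\alpha:\cK(R,A)\to\Hom\bigl(\cH(R,A'),\Q/\Z[-2]\bigr).
\]
The induced maps
\[
\alpha^i:K^i(R,A)\to H^{2-i}(R,A')^D
\]
do not depend on the extension chosen above. On the image of $P^i(R,A)$ they are given by the local pairing $\inv_v(x_v\cup b)$, summed over all $v$ if $R=k$. Exchanging $A$ and $A'$ changes the local pairings only by a sign.

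For $R=k$, the cohomology sequence of the cone breaks up into exact sequences
\begin{equation}\label{cone}
0\to\Sha^i(A)\to H^i(k,A)\to P^i(k,A)\to K^i(k,A)\to\Sha^{i+1}(A)\to0 .
\end{equation}
The image of $P^i(k,A)$ is orthogonal to $\Sha^{2-i}(A')$. So $\alpha^i$ induces a map
\[
\beta^i:\Sha^{i+1}(A)\to\Sha^{2-i}(A')^D .
\]
Together, $\alpha^i$ and $\beta^i$ map \eqref{cone} to the following sequence, which we call the \emph{line} $\Lambda^i(A)$:
\[
0\to\Sha^i(A)\to H^i(k,A)\to P^i(k,A)\to H^{2-i}(k,A')^D\to\Sha^{2-i}(A')^D\to0 .
\]

\paragraph{Reduction to $\Gm$ and $\Z$.}
Let $L/k$ be the smallest Galois extension that splits the terms of $A$. It is unramified at the good places. Write $\Ind$ for induction (Weil restriction) from $L$ to $k$. Put $G=\Gm$ if $A$ is in $\sM$, and $G=\Z$ if $A$ is in $\sL$.

\begin{lem}\label{isog}
There are an integer $N\geq1$ and morphisms $A\to A_0\to A$ whose composite is homotopic to multiplication by $N$, where $A_0$ is a finite direct sum of complexes $(\Ind G)[-d]$ with $h^d(A)$ infinite.
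\end{lem}

\begin{proof}
By Cartier duality we may take $A$ in $\sL$. The algebra $\Q[\Gal(L/k)]$ is semisimple. So $A\otimes\Q$ is homotopy equivalent to $\bigoplus_d (h^d(A)\otimes\Q)[-d]$, and each $h^d(A)\otimes\Q$ is a direct summand of a free module. This gives the morphisms and the homotopy over $\Q$, with $N=1$. They consist of finitely many maps between finitely generated modules, subject to finitely many relations. Suitable multiples of them are therefore defined, and satisfy the relations, over $\Z$.
\end{proof}

\begin{lem}\label{bound}
Let $A$ be a complex and $i\in\Z$.
\begin{enumerate}
\item[(i)] The group $\Sha^i(A)$ has finite exponent.
\item[(ii)] The cokernel of $P^i(R,A)\to(H^{2-i}(R,A')[m])^D$ is killed by a positive integer independent of $m\geq1$.
\item[(iii)] If $h^d(A)$ is finite for all $d\geq i$, then $H^i(k,A)$ is torsion and $H^{2-i}(k,A')_\tors$ has finite exponent.
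\item[(iv)] Suppose that $h^i(A)$ is finite, and that either $A$ is in $\sM$ or $h^{i-2}(A)$ is finite. Then $P^i(k,A)$ and $H^{2-i}(k,A')^D$ are torsion.
\end{enumerate}
\end{lem}

\begin{proof}
Each of these groups is an additive functor of $A$, invariant under homotopy. Multiplication by $N$ on it therefore factors through its value on $A_0$. Shapiro's lemma respects the pairings, since corestriction preserves local invariants. So we may replace $k$ by $L$, $A$ by $G$, and $i$ by $j=i-d$, where $h^d(A)$ is infinite.

Now (i) follows from (C1) and (C2), since $\Sha^0(G)=0$. Assertion (ii) follows from (C3) if $j=0$, and from (C1) otherwise. In (iii) we have $j\geq1$, so $H^j(L,G)$ is torsion and (C1) applies to $H^{2-j}(L,G')$. In (iv) we have $j\ne0$, and (C1) applies unless $j=2$. In that case $G=\Gm$, and the two groups are $\bigoplus_w\Br L_w$ and $\Q/\Z$.
\end{proof}

\section{Duality modulo $n$}\label{modn}

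We recall the classical theorems for a finite Galois module $F$.
\begin{itemize}
\item[(F1)] For all $v$ and $i$, cup product is a perfect duality between the finite groups $H^i(k_v,F)$ and $H^{2-i}(k_v,F')$. If $v$ is good, $H^i(\Ov,F)$ and $H^{2-i}(\Ov,F')$ inject into these groups and are exact annihilators of each other (\cite{Mil}, I.2.3, I.2.6 and I.2.13).
\item[(F2)] We have $\Sha^i(F)=0$ for $i\ne1,2$. The groups $\Sha^1(F)$ and $\Sha^2(F')$ are finite and dual to each other. All the lines $\Lambda^i(F)$ are exact (\cite{Mil}, I.4.10).
\end{itemize}
For $0\le i\le2$, the last assertion is the nine-term sequence. For $i\geq3$ it is the isomorphism $H^i(k,F)\cong\bigoplus_{v\mid\infty}H^i(k_v,F)$, and for $i<0$ it is the dual of this isomorphism for $F'$.

\begin{theo}\label{key}
Let $A$ be a complex, let $R$ be $k$, $k_v$ or $\Ov$, and let $n\geq1$ be invertible in $R$. For every $i$, multiplication by $n$ is bijective on the kernel and on the cokernel of $\alpha^i$. Consequently $\alpha^i$ induces isomorphisms
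\[
K^i(R,A)[n]\xrightarrow{\ \sim\ }(H^{2-i}(R,A')/n)^D,\qquad
K^i(R,A)/n\xrightarrow{\ \sim\ }(H^{2-i}(R,A')[n])^D .
\]
\end{theo}

\begin{proof}
The second assertion follows from the first by the snake lemma, since $B^D[n]=(B/n)^D$ and $B^D/n=(B[n])^D$ for every abelian group $B$. For the first, we may assume that $n$ is a prime $\ell$.

Let $\cE(A)$ be the cone of $\alpha$, and let $E^i(A)$ be its cohomology. The functor $\cE$ is exact. If $U^i$ and $Q^i$ are the kernel and cokernel of $\alpha^i$, we have exact sequences
\begin{equation}\label{QEU}
0\to Q^i\to E^i(A)\to U^{i+1}\to0 .
\end{equation}

\emph{Step 1: $\cE(F)$ is acyclic for finite $F$.} For $R=k_v$ this is (F1). For $R=\Ov$ it is also (F1), because then $K^i(\Ov,F)=H^i(k_v,F)/H^i(\Ov,F)$.

Let $R=k$. Compare \eqref{cone} with the exact line $\Lambda^i(F)$. We see that $\alpha^i$ is bijective whenever $\Sha^{i+1}(F)$ and $\Sha^{2-i}(F')$ both vanish. This holds for $i<0$, so $E^i(F)=0$ for $i\le-2$ and all finite $F$.

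Next, choose a finite Galois extension of $k$ over which $F$ and $F'$ are constant, and embed $F$ in the module $I$ induced from it. By Shapiro's lemma and the last part of (C2), $\Sha^1(I)=\Sha^1(I')=0$. By (F2), all the Tate--Shafarevich groups of $I$ and $I'$ then vanish, so $\cE(I)$ is acyclic. Hence $E^i(F)\cong E^{i-1}(I/F)$. Induction on $i$, for all finite $F$ at once, gives $E^i(F)=0$.

\emph{Step 2: $\ell$ is bijective on every $E^i(A)$.} This holds for finite modules by Step 1. It then holds for a torus $T$ and for a lattice $X$, by the exact sequences
\[
0\to T[\ell]\to T\xrightarrow{\ell}T\to0,\qquad 0\to X\xrightarrow{\ell}X\to X/\ell\to0 .
\]
The property is stable under shifts, and under extensions by the five lemma. Every complex is an iterated extension of shifts of its terms, and each term is built by one extension from a finite module and a torus or a lattice. When $R=\Ov$, the place $v$ is good for all the objects just used, because $\ell$ is invertible in $\Ov$.

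\emph{Step 3: $\ell$ is bijective on $Q^i$ and $U^{i+1}$.} By \eqref{QEU} and Step 2, $\ell$ is injective on $Q^i$. The group $Q^i/m$ is a quotient of the cokernel in Lemma \ref{bound}(ii). So there is an integer $e\geq1$ with $eQ^i\subset mQ^i$ for all $m$. Write $e=\ell^ru$ with $u$ prime to $\ell$, and take $m=\ell^{r+1}$. Cancelling $\ell^r$ gives $uQ^i\subset\ell Q^i$, whence $Q^i=\ell Q^i$. Thus $\ell$ is bijective on $Q^i$, and by \eqref{QEU} it is bijective on $U^{i+1}$.
\end{proof}

\section{Local duality theorems}\label{local}

\begin{cor}\label{loc}
For every place $v$ and every $n\geq1$, cup product gives a perfect pairing of finite groups
\[
H^i(k_v,A)/n\times H^{2-i}(k_v,A')[n]\to\Q/\Z .
\]
If $v$ is good and does not divide $n$, a class in $H^{2-i}(k_v,A')[n]$ is orthogonal to $H^i(\Ov,A)$ if and only if it comes from $H^{2-i}(\Ov,A')$.
\end{cor}

\begin{proof}
Apply Theorem \ref{key} with $R=k_v$ to $A$ and to $A'$. It shows that each of the two groups is the full dual of the other. They are finite, because an infinite group killed by $n$ has smaller cardinality than its dual.

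Unramified classes are orthogonal to each other, since $H^2(\Ov,\Gm)=0$. Conversely, let $b\in H^{2-i}(k_v,A')[n]$ be orthogonal to $H^i(\Ov,A)$. Its image in $K^{2-i}(\Ov,A')[n]$ is killed by $\alpha^{2-i}$, so it is zero by Theorem \ref{key}. Hence $b$ comes from $H^{2-i}(\Ov,A')$.
\end{proof}

\paragraph{Topology.}
The group $H^i(k_v,A)$ is discrete if $A$ is in $\sL$ or if $v$ is archimedean. Otherwise put $Z=\Ker(A^i\to A^{i+1})$. The image of $Z(k_v)$ in $H^i(k_v,A)$ is given the quotient topology and declared open. For $A=C$ this is the topology of \cite{Dem}, \S3. The group $P^i(k,A)$ has the restricted product topology.

Multiplication by $n$ is \'etale on $Z$, so $nH^i(k_v,A)$ is open. It follows that a character of finite order of $P^i(k,A)$ is continuous if and only if it vanishes on $\prod_{v\notin S}H^i(\Ov,A)$ for some finite set $S$ of places.

\begin{prop}\label{adelic}
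The sum of the local pairings identifies $P^{2-i}(k,A')_\tors$ with the group of continuous characters of finite order of $P^i(k,A)$. Hence $P^i(k,A)^\wedge$ is the Pontryagin dual of the discrete group $P^{2-i}(k,A')_\tors$.
\end{prop}

\begin{proof}
A continuous character killed by $n$ amounts to a family of characters of the groups $H^i(k_v,A)/n$, almost all of which vanish on $H^i(\Ov,A)$. By Corollary \ref{loc}, this amounts to a family of classes $b_v\in H^{2-i}(k_v,A')[n]$, almost all of which are unramified. Such a family is an element of $P^{2-i}(k,A')[n]$.
\end{proof}

\section{Global duality}\label{global}

\begin{theo}\label{sha}
For every complex $A$ and every $i$, the map $\beta^i:\Sha^{i+1}(A)\to\Sha^{2-i}(A')^D$ is an isomorphism of finite groups, functorial in $A$.
\end{theo}

\begin{proof}
By Lemma \ref{bound}(i), some $n\geq1$ kills both $\Sha^{i+1}(A)$ and $\Sha^{2-i}(A')$. Let $W$ be the compact group $(H^{2-i}(k,A')[n])^D$, and let $J\subset W$ be the image of $P^i(k,A)$. Theorem \ref{key} identifies $K^i(k,A)/n$ with $W$. So \eqref{cone} gives
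\[
\Sha^{i+1}(A)\cong W/J .
\]
In particular $J$ has countable index, because the complex $\cH(k,A)$ is countable.

Let $V_v$ be the finite group $H^i(k_v,A)/n$, and let $V_v^\nr$ be the image of $H^i(\Ov,A)$ in it. The subgroup $J$ is the union of the images of the countably many compact groups
\[
\prod_{v\in S}V_v\times\prod_{v\notin S}V_v^\nr ,
\]
where $S$ is finite and contains all places that are not good. These groups map continuously to $W$, since a global class is unramified almost everywhere. Thus $W$ is a countable union of translates of compact subsets of $J$. By Baire's theorem $J$ is open, hence closed and of finite index.

By Corollary \ref{loc}, the annihilator of $J$ in $H^{2-i}(k,A')[n]$ is $\Sha^{2-i}(A')$. Pontryagin duality now gives $W/J\cong\Sha^{2-i}(A')^D$. The composite isomorphism is $\beta^i$, which is functorial by construction.
\end{proof}

\begin{rem}\label{explicit}
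The pairing is given by Tate's cochain formula. Let $a$ and $b$ be cocycles representing classes in $\Sha^{i+1}(A)$ and $\Sha^{2-i}(A')$. Choose $c=(c_v)$ in $\cP(k,A)$ with $dc=a$, and a global cochain $t$ with $dt=a\cup b$. Up to sign, the pairing equals
\[
\textstyle\sum_v\inv_v(c_v\cup b-t).
\]
This does not depend on the embeddings $\bar k\to\bar k_v$, so the pairing is canonical. Indeed, the restriction maps $r,r'$ attached to two embeddings satisfy $r'-r=ds+sd$, where the usual prism homotopy $s$ obeys $s(x\cup y)=sx\cup r'y+(-1)^{\deg x}\,rx\cup sy$. Replacing $r$ by $r'$ and $c_v$ by $c_v+sa$ changes $c_v\cup b-t$ by the coboundary of $(-1)^ic_v\cup sb-st$.
\end{rem}

\section{The Poitou--Tate sequences}\label{PT}

\subsection{Exactness of the lines}

\begin{prop}\label{lines}
Let $A$ be a complex and $i\in\Z$.
\begin{enumerate}
\item[(a)] Suppose that $h^i(A)$ is finite, and that either $A$ is in $\sM$ or $h^{i-2}(A)$ is finite. Then the line $\Lambda^i(A)$ is exact.
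\item[(b)] If $h^d(A)$ is finite for all $d\geq i$, the following sequence is exact:
\[
0\to\Sha^i(A)\to H^i(k,A)\to P^i(k,A)_\tors\to(H^{2-i}(k,A')^D)_\tors\to\Sha^{2-i}(A')^D\to0 .
\]
\item[(c)] If $h^d(A)$ is finite for all $d\le i-2$, the following sequence is exact:
\[
0\to\Sha^i(A)\to H^i(k,A)^\wedge\to P^i(k,A)^\wedge\to H^{2-i}(k,A')^D\to\Sha^{2-i}(A')^D\to0 .
\]
\end{enumerate}
\end{prop}

\begin{proof}
Recall that $\alpha^i$ is bijective on torsion subgroups (Theorem \ref{key}) and that $\beta^i$ is bijective (Theorem \ref{sha}).

(a) By Lemma \ref{bound}(iv) and \eqref{cone}, the source and target of $\alpha^i$ are torsion. So $\alpha^i$ is bijective, and $\Lambda^i(A)$ is isomorphic to \eqref{cone}.

(b) By Lemma \ref{bound}(iii), $H^i(k,A)$ is torsion. So an element of $P^i(k,A)$ with torsion image in $K^i(k,A)$ is itself torsion. Hence \eqref{cone} stays exact on torsion subgroups, except perhaps at its last term. The sequence of torsion subgroups is identified by $\alpha^i$ and $\beta^i$ with the one in the statement.

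It remains to see that the last map is onto. Put $B=H^{2-i}(k,A')$. By Lemma \ref{bound}(iii), some $e\geq1$ kills $B_\tors$, so that $B_\tors\cap eB=0$. Thus $\Sha^{2-i}(A')$ injects into $B/e$, and each of its characters extends to a character of $B$ killed by $e$.

(c) The pair $(A',2-i)$ satisfies the hypothesis of (b). This gives an exact sequence of torsion groups
\[
0\to\Sha^{2-i}(A')\to H^{2-i}(k,A')\to P^{2-i}(k,A')_\tors\to(H^i(k,A)^D)_\tors\to\Sha^i(A)^D\to0 .
\]
Regard these groups as discrete and take Pontryagin duals. The dual of $(H^i(k,A)^D)_\tors$ is $H^i(k,A)^\wedge$. The dual of $P^{2-i}(k,A')_\tors$ is $P^i(k,A)^\wedge$, by Proposition \ref{adelic}. The dual of $\Sha^i(A)^D$ is the finite group $\Sha^i(A)$. Up to sign, the dual maps are the natural ones.
\end{proof}

In each of its three forms, line $i$ ends with $\Sha^{2-i}(A')^D$ and line $i+1$ begins with $\Sha^{i+1}(A)$. We can therefore splice consecutive lines by means of $\beta^i$. The resulting maps are functorial in $A$.

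They are also continuous in the cases used below. Lines of type (c) are duals of sequences of discrete torsion groups. In the other lines that we use, the local groups $H^i(k_v,A)$ are discrete, and a global class is orthogonal to $H^i(\Ov,A)$ for almost all $v$. The connecting maps factor through restriction of characters to a finite subgroup.

Finally, if $A$ is zero in degrees $<d$, then $\Sha^d(A)=0$. Indeed $H^d(k,A)=h^d(A)(k)$ injects into $h^d(A)(k_v)$ for any finite place $v$. This will give the zeros at the two ends of the sequences.

\subsection{The case of a complex of two tori}

We have $H^{2-i}(k,C')=H^{1-i}(k,\hC)$ and $H^{2-i}(k,\hC')=H^{1-i}(k,C)$.

\begin{proof}[Proof of Theorem \ref{A}]
The pairing is that of Theorem \ref{sha} for $A=C$. For the second assertion, let $A$ be $C$ or $\hC$, and consider the natural maps
\[
\Sha^0(A)\to\Sha^0_\wedge(A)\to\Ker\bigl(H^0(k,A)^\wedge\to P^0(k,A)^\wedge\bigr).
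\]
The composite is bijective by Proposition \ref{lines}(c). The second map is injective, because $B_\wedge\to B^\wedge$ is injective for every discrete group $B$: the characters of $B/n$ have finite order and separate its points. So both maps are bijective.
\end{proof}

\begin{proof}[Proof of Theorem \ref{B}]
Both complexes lie in degrees $-1$ and $0$. For \eqref{I}, apply Proposition \ref{lines} to $C$, using (c) for $i=-1,0$ and (a) for $i=1,2$. For \eqref{II}, apply it to $\hC$, using (c) for $i=-1,0$ and (b) for $i=1,2$. Splice the lines, and note that $\Sha^{-1}(C)=\Sha^{-1}(\hC)=0$.

If $\Ker\rho$ is finite, then $h^{-1}(C)=\Ker\rho$ and $h^0(\hC)=(\Ker\rho)'$ are finite. We may then use (a) instead for line $-1$ of $C$ and for lines $0$ and $2$ of $\hC$.
\end{proof}

\subsection{The case of a group of multiplicative type}

\begin{proof}[Proof of Theorem \ref{C}]
Place $M$ and $\hM=M'$ in degree $0$, and apply Proposition \ref{lines}. For $M$, use (c) for $i=0$ and (a) for $i=1,2$. For $\hM$, use (c) for $i=0$, (a) for $i=1$ and (b) for $i=2$. Splice the lines, and note that $\Sha^0(M)=\Sha^0(\hM)=0$.
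\end{proof}

\end{document}
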